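# A short proof of Furutani's quantization theorem for quaternionic projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furutani proved that pairing the Kähler and vertical polarizations of the punctured cotangent bundle of $\mathbb HP^n$ gives an isomorphism onto $L^2(\mathbb HP^n)$ which quantizes the geodesic flow exactly. We give a short proof without representation theory. It rests on one observation: averaging over the unit tangent spheres is adjoint to taking the top Fourier coefficient along closed geodesics. The proof yields the exact norms, covers Furutani's second operator, and corrects his limiting constant from $\sqrt2/\pi$ to $1$.

## 1. The theorem

### Setting

Let $n\ge1$, and let $V$ be the real vector space of Hermitian quaternionic matrices of size $n+1$. The complex unit $i$ commutes with $\mathbb H$. The quaternionic conjugate transpose $*$ is extended **complex linearly**. Put
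$$M=\mathbb HP^n=\{pp^*:\ p\in S^{4n+3}\subset\mathbb H^{n+1}\}\subset V,$$
with the metric for which $p\mapsto pp^*$ is a Riemannian submersion. Let $\Delta\geq 0$ be the Laplacian, and identify $T^*M$ with $TM$.

The unit tangent vectors at $x=pp^*$ are $v=pu^*+up^*$, where $|u|=1$ and $p^*u=0$. The punctured bundle $T_0M$ consists of the vectors $\xi=rv$ with $r>0$. It gets its complex structure from the embedding
$$\tau:T_0M\to V\otimes\mathbb C,\qquad \tau(rv)=r^2(p+iu)(p+iu)^* .$$

Let $\mathcal P_l$ be the space of homogeneous complex polynomials of degree $l$ on $V\otimes\mathbb C$, restricted to $T_0M$ through $\tau$. Fix constants $\alpha,\beta>0$. Let $\mathfrak h$ be the completion of $\sum_l\mathcal P_l$ in the norm
$$\|f\|_{\mathfrak h}^2=\alpha\int_{T_0M}|f|^2e^{-4\pi r}r^{2n+2}\,dx\,d\xi .\tag{1}$$
The pairing operator and the action of the geodesic flow are
$$Tf(x)=\beta\int_{T_xM}f\,e^{-2\pi r}\,r\,d\xi,\qquad U_tf(A)=e^{-i(2n+1)t}f(e^{-2it}A).\tag{2}$$
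The second operator, defined through the Hopf fibration, is
$$\widetilde Tf(pp^*)=\int_{T_pS^{4n+3}}f\big((|q|p+iq)(|q|p+iq)^*\big)\,e^{-2\pi|q|}(2|q|)^{-1/2}\,dq .\tag{3}$$

These are the objects $\mathfrak h^{\mathcal G}_{\mathbb H}$, $T$, $\sigma_t^*$ and $\widetilde T$ of [F, §§3–4]. The dictionary is
$$\|A\|=2^{3/2}r^2,\qquad \alpha=2^{3(n+1)/2}|\boldsymbol a_{\mathbb H}|^{1/2},\qquad \beta=2^{3/4}|\boldsymbol b_{\mathbb H}|^{1/2}.$$

**Theorem.**

**(a)** The operators $T$ and $\widetilde T$ extend to bounded isomorphisms $\mathfrak h\to L^2(M)$, and
$$TU_tT^{-1}=\widetilde TU_t\widetilde T^{-1}=e^{-it\sqrt{\Delta+(2n+1)^2}} .$$

**(b)** On $\mathcal P_l$, the operator $T$ is $\kappa_l$ times a unitary map onto the eigenspace of $\Delta$ with eigenvalue $\lambda_l=4l(l+2n+1)$. Here
$$\kappa_l^2=\frac{4\beta^2}{\alpha}\cdot\frac{\Gamma(2l+4n+1)^2}{\Gamma(2l+3n+1)\,\Gamma(2l+3n+\frac32)}\cdot\frac{\Gamma(l+n+\frac12)\,\Gamma(l+n+1)}{\Gamma(l+2n)\,\Gamma(l+2n+1)},\tag{4}$$
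and $\kappa_l^2\to2^{2n+3/2}\beta^2/\alpha$ as $l\to\infty$.

**(c)** On $\mathcal P_l$ we have $\widetilde T=\mu_lT$, where
$$\mu_l=\frac1{4\beta}\,\frac{\Gamma(l+2n)\,\Gamma(2l+4n+\frac52)}{\Gamma(l+2n+\frac32)\,\Gamma(2l+4n+1)}\longrightarrow\frac1{\sqrt2\,\beta}.$$

### Previous work

Rawnsley [R] treated spheres, and Furutani and Yoshizawa [FY] treated complex projective spaces. The theorem above is due to Furutani [F, Theorems 3.2 and 4.3, Propositions 3.8 and 4.2], apart from a constant factor discussed in §5. His main theorem, Theorem 3.2, is part (a) for $T$. Baba and Furutani [BF] later carried out the construction for the Cayley plane. I know of no other proof in the quaternionic case.

The proof in [F] introduces two auxiliary integral operators between $\mathcal P_l$ and the $l$-th eigenspace. Irreducibility and Schur's lemma reduce the theorem for $T$ to two sequences of constants. These are found separately, from traces of kernels and the dimension formula for the eigenspaces. One of them also requires an integral over $M$, which is evaluated through two Hopf fibrations.

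The unweighted fibre average also occurs in horospherical analysis; see Gindikin [G]. For noncompact symmetric spaces, Hilgert, Pasquale and Vinberg [HPV] showed, using spherical representations, that passing to the leading term of a polynomial and then averaging gives Harish-Chandra's $c$-function. Step 3 below is an elementary compact rank-one counterpart of their identity.

### What is new

We realize the leading-term map as a Fourier coefficient along the geodesic flow. Liouville's theorem then makes it the *adjoint* of the fibre average. A single constant therefore determines both the operator and its norm, and that constant comes from a two-term recursion. The kernels, irreducibility, Schur's lemma, the dimension formula and the integral over $M$ are no longer needed.

Sections 2 and 3 are the whole proof for $T$, and §4 deduces the result for $\widetilde T$. So that no lemma of [F] is assumed, §5 derives (1) and (2) from the half-form construction. It also shows that the geometric constants satisfy $\alpha=2^{2n+3/2}\beta^2$, so that $\kappa_l\to1$.

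We use three standard facts about $M$:

- Its geodesics are the projections of horizontal great circles.
- Its Laplacian is that of $S^{4n+3}$, acting on pulled-back functions.
- The group $Sp(n+1)$ acts by isometries and is transitive on the unit tangent bundle $SM$.

## 2. The fibre average

Let $dv$ be the uniform probability measure on $S_xM$, give $SM$ the measure $dx\,dv$, and put
$$Rf(x)=\int_{S_xM}f\,dv .$$
For $f\in\mathcal P_l$ we have $f(rv)=r^{2l}f(v)$, so we may regard $\mathcal P_l$ as a subspace of $L^2(SM)$.

Let $W_l\subset L^2(M)$ consist of the restrictions of complex-valued polynomials of degree at most $l$ on $V$. Put $W_{-1}=0$ and $H_l=W_l\ominus W_{l-1}$. By the Stone–Weierstrass theorem, $L^2(M)$ is the orthogonal sum of the $H_l$.

**Proposition.** We have $\Delta=\lambda_l$ on $H_l$. The map $R$ sends $\mathcal P_l$ onto $H_l$, and for $f\in\mathcal P_l$,
$$\|Rf\|_M^2=c_l\,\|f\|_{SM}^2,\qquad c_l=\frac{\Gamma(2n)\,\Gamma(2l+2n+1)}{4^l\,\Gamma(l+2n)\,\Gamma(l+2n+1)} .$$

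**Proof.**

*Step 1: the eigenvalue.* Every real linear form on $V$ restricts to $M$ as $b(pp^*)=p^*Bp$ for some $B\in V$. On $\mathbb R^{4n+4}$ this quadratic form has gradient $2Bp$, and $\sum_j\partial_j^2b=8\operatorname{tr}B$. On homogeneous polynomials of degree $2k$, the Laplacian of the sphere is $2k(2k+4n+2)-\sum_j\partial_j^2$. Hence
$$\Delta b^k=\lambda_kb^k-8k(\operatorname{tr}B)\,b^{k-1}-4k(k-1)\,(p^*B^2p)\,b^{k-2}.\tag{5}$$
The powers $b^k$ with $k\le l$ span $W_l$, so $(\Delta-\lambda_l)W_l\subset W_{l-1}$ for every $l$. Being symmetric, $\Delta$ therefore preserves $H_l$, and it equals $\lambda_l$ there.

*Step 2: the top Fourier coefficient.* The geodesic with initial vector $v=pu^*+up^*$ is $\gamma_v(t)=p_tp_t^*$, where
$$p_t=p\cos t+u\sin t=\tfrac12e^{-it}(p+iu)+\tfrac12e^{it}(p-iu).$$
Thus
$$\gamma_v(t)=\tfrac14e^{-2it}\,\tau(v)+\tfrac12(pp^*+uu^*)+\tfrac14e^{2it}\,\overline{\tau(v)} .\tag{6}$$
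Also $p_t+i\dot p_t=e^{-it}(p+iu)$, so the unit speed geodesic flow $\Phi_t$ satisfies $\tau\circ\Phi_t=e^{-2it}\tau$. Define
$$S_l\varphi(v)=\frac1\pi\int_0^\pi\varphi(\gamma_v(t))\,e^{2ilt}\,dt .$$

Let $F$ be a polynomial of degree at most $l$, with homogeneous part $F_l$ of degree $l$. By (6), $F(\gamma_v(t))$ is a trigonometric polynomial of degree at most $l$ in $2t$, and $S_lF=4^{-l}F_l\circ\tau$. So $S_l$ maps $W_l$ onto $\mathcal P_l$ and kills $W_{l-1}$. Therefore
$$S_lH_l=\mathcal P_l .\tag{7}$$

For $f\in\mathcal P_l$ we have $e^{2ilt}\,\overline{f(v)}=\overline{f(\Phi_tv)}$. The base point of $\Phi_tv$ is $\gamma_v(t)$, and $\Phi_t$ preserves $dx\,dv$ by Liouville's theorem. Hence
$$\langle S_l\varphi,f\rangle_{SM}=\frac1\pi\int_0^\pi\!\!\int_{SM}\varphi(\gamma_v(t))\,\overline{f(\Phi_tv)}\,dx\,dv\,dt=\langle\varphi,Rf\rangle_M .\tag{8}$$

*Step 3: $RS_l=c_l$ on $H_l$.* Fix $\varphi\in H_l$ and $x\in M$. The mean $m(t)=\int_{S_xM}\varphi(\gamma_v(t))\,dv$ is an even trigonometric polynomial of degree at most $l$ in $2t$. So
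$$m(t)=\sum_{k=0}^lm_k\sin^{2k}t,\qquad m_0=\varphi(x).$$

Take $B=I-x$ in Step 1. Then $b(\gamma_v(t))=\sin^2t$ for all $v\in S_xM$. Thus $\sum m_kb^k$ is the average of $\varphi$ over the stabilizer of $x$ in $Sp(n+1)$, and so it lies in the kernel of $\Delta-\lambda_l$. Since $B^2=B$ and $\operatorname{tr}B=n$, formula (5) reads
$$\Delta b^k=\lambda_kb^k-4k(k+2n-1)\,b^{k-1}.$$
Comparing coefficients of $b^k$ gives
$$(k+1)(k+2n)\,m_{k+1}=-(l-k)(l+k+2n+1)\,m_k\qquad(0\le k<l).$$
Only the term $\sin^{2l}t$ contains $e^{-2ilt}$, and it does so with coefficient $(-\frac14)^l$. Therefore
$$RS_l\varphi(x)=\left(-\tfrac14\right)^lm_l=4^{-l}\prod_{k=0}^{l-1}\frac{l+k+2n+1}{k+2n}\;m_0=c_l\,\varphi(x).$$

*Conclusion.* By (7), the elements of $\mathcal P_l$ are the functions $f=S_l\varphi$ with $\varphi\in H_l$. Step 3 gives $Rf=c_l\varphi$, so $R\mathcal P_l=H_l$. By (8),
$$\|Rf\|_M^2=c_l\langle\varphi,Rf\rangle_M=c_l\langle S_l\varphi,f\rangle_{SM}=c_l\|f\|^2_{SM}.\qquad\square$$

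## 3. Proof of the theorem for $T$

The flow $\Phi_t$ preserves the measure in (1) and acts on $\mathcal P_l$ by $e^{-2ilt}$. So $\mathfrak h$ is the orthogonal sum of the $\mathcal P_l$.

Let $\omega=2\pi^{2n}/\Gamma(2n)$ be the area of $S^{4n-1}$. For $f\in\mathcal P_l$, polar coordinates in $T_xM$ give
$$Tf=\beta\omega\,\frac{\Gamma(2l+4n+1)}{(2\pi)^{2l+4n+1}}\,Rf,\qquad \|f\|_{\mathfrak h}^2=\alpha\omega\,\frac{\Gamma(4l+6n+2)}{(4\pi)^{4l+6n+2}}\,\|f\|_{SM}^2 .\tag{9}$$
By the Proposition, $T$ maps $\mathcal P_l$ onto $H_l$, and $\|Tf\|_M=\kappa_l\|f\|_{\mathfrak h}$ with
$$\kappa_l^2=\frac{\beta^2}{\alpha}\,\frac{2^{2l+4n+3}\,\Gamma(2l+4n+1)^2\,\Gamma(2l+2n+1)}{\Gamma(4l+6n+2)\,\Gamma(l+2n)\,\Gamma(l+2n+1)} .$$
Applying $\Gamma(2z)=2^{2z-1}\pi^{-1/2}\Gamma(z)\Gamma(z+\frac12)$ to $\Gamma(2l+2n+1)$ and $\Gamma(4l+6n+2)$ gives (4). Since $\Gamma(z+a)\sim z^a\Gamma(z)$ as $z\to+\infty$, the last two fractions in (4) are asymptotic to $(2l)^{2n-1/2}$ and $l^{1/2-2n}$. This proves (b).

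The numbers $\kappa_l$ are positive and have a finite positive limit. So $T$ extends to a bounded isomorphism from $\mathfrak h=\bigoplus\mathcal P_l$ onto $L^2(M)=\bigoplus H_l$. Finally, $U_t$ acts on $\mathcal P_l$ by $e^{-it(2l+2n+1)}$, and
$$\lambda_l+(2n+1)^2=(2l+2n+1)^2.$$
This proves (a) for $T$. $\square$

## 4. The second operator

Fix $x=pp^*$ and a homogeneous polynomial $f$ of degree $l$. Almost every $q\in T_pS^{4n+3}$ can be written as $q=y\,p\epsilon+s\,u$. Here $y,s>0$, $\epsilon$ is an imaginary unit quaternion, and $u$ is a unit vector with $p^*u=0$.

Put $g(\theta)=\cos\theta+\epsilon\sin\theta$, and define $a>0$ by $y=s\sinh a$. Then $|q|=s\cosh a$, and
$$|q|p+iq=s\,\big(p\,g(ia)+iu\big).$$
The mean over $u$ of $f\big((pg(\theta)+iu)(pg(\theta)+iu)^*\big)$ is an entire function of $\theta$. For real $\theta$ it equals $Rf(x)$, because $pg(\theta)$ is another unit vector representing $x$. So it also equals $Rf(x)$ at $\theta=ia$.

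Integrating first over $u$ in (3), and then using polar coordinates in $(y,s)$, we obtain
$$\begin{aligned}\widetilde Tf(x)&=Rf(x)\cdot4\pi\omega\int_0^\infty\!\!\int_0^\infty s^{2l+4n-1}y^2\,\frac{e^{-2\pi|q|}}{\sqrt{2|q|}}\,dy\,ds\\&=Rf(x)\cdot\sqrt2\,\pi\omega\,\frac{\Gamma(l+2n)\,\Gamma(\frac32)}{\Gamma(l+2n+\frac32)}\,\frac{\Gamma(2l+4n+\frac52)}{(2\pi)^{2l+4n+5/2}} .\end{aligned}$$
Comparison with (9) gives (c). The $\mu_l$ are positive and have a finite positive limit, so (a) for $\widetilde T$ follows from (a) for $T$. $\square$

**Remark 1.** No constant multiple of $T$ or $\widetilde T$ is unitary. By (4), $\kappa_{l+1}^2/\kappa_l^2$ is a rational function of $l$ that vanishes at $l=-n-\frac12$. The rational function $\mu_{l+1}/\mu_l$ has no pole there. So neither $\kappa_l$ nor $\mu_l\kappa_l$ is a constant sequence.

**Remark 2.** The integral in (2) represents $T$ on all of $\mathfrak h$. Truncated to $r\le\rho$, it defines a bounded operator by Cauchy–Schwarz, since $r^{-2n}$ is locally integrable on $\mathbb R^{4n}$. On $\mathcal P_l$ this operator is $T$ times a positive number that increases to $1$ as $\rho\to\infty$. So the truncated integrals converge to $Tf$ in $L^2(M)$ for every $f\in\mathfrak h$.

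## 5. The geometric origin of the definitions

The theorem is now proved for all $\alpha,\beta>0$. This section checks that half-form quantization leads to (1) and (2), and determines $\beta^2/\alpha$. The construction of the form $\sigma$ is Furutani's. The frame computation replaces his determination of five constants, whose details are omitted in [F].

**The cone.** The isomorphism $\mathbb H\otimes\mathbb C\cong M_2(\mathbb C)$ turns $Z\in\mathbb H^{n+1}\otimes\mathbb C$ into a pair $z_1,z_2\in\mathbb C^{2n+2}$. The scalar $D=Z^*Z$ becomes their standard symplectic product. The space $V\otimes\mathbb C$ becomes $\Lambda^2\mathbb C^{2n+2}$, with $ZZ^*$ corresponding to $z_1\wedge z_2$. Since $(ZZ^*)^2=D\,ZZ^*$, Furutani's manifold of rank two matrices with square zero is
$$X=\{z_1\wedge z_2\neq0:\ D(z_1,z_2)=0\}.$$

Up to a positive factor, each point of $X$ comes from a Hermitian orthonormal pair with $D=0$. These are exactly the quaternionic orthonormal pairs in $\mathbb C^{2n+2}\cong\mathbb H^{n+1}$. So $X$, like $T_0M$, is a single orbit of $Sp(n+1)\times\mathbb R_{>0}$.

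For $\zeta=p+iu$ we have $\zeta^*\zeta=0$ and $\zeta\zeta^*\ne0$. By equivariance, $\tau$ maps $T_0M$ onto $X$. The formula $\tau(\xi)=2r^2x-\xi^2+ir\xi$ recovers first $\xi$ and then $x$ smoothly from $\tau(\xi)$. So $\tau$ is a diffeomorphism onto $X$.

**The holomorphic volume form.** The linearly independent pairs with $D=0$ form a principal $SL_2(\mathbb C)$-bundle over $X$. On this bundle, contract the residue form $dz_1\,dz_2/dD$ with a basis of $\mathfrak{sl}_2$. The group $SL_2(\mathbb C)$ preserves the volume form $dz_1\,dz_2$ and the function $D$, and acts trivially on $\Lambda^3\mathfrak{sl}_2$. So the result descends to a nowhere vanishing holomorphic $4n$-form $\sigma$ on $X$.

The form $\sigma$ is $Sp(n+1)$-invariant. It is homogeneous of degree $(4n+4)-2$ in $Z$, hence of degree $2n+1$ in $A=ZZ^*$.

**A frame.** Identify $T_xM$ with $\{w:p^*w=0\}$, and choose a real orthonormal basis as follows:

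- $w_1=u$;
- $w_2,w_3,w_4$ have the form $u\epsilon$ with $\epsilon\in\operatorname{Im}\mathbb H$;
- $u^*w_j=0$ for $j>4$.

Put $k_j=2$ for $j=2,3,4$, and $k_j=1$ otherwise. At $\xi=rv$, let $E_j$ be the lift of $w_j$ given by $\dot p=w_j$, $\dot u=-p\,w_j^*u$, $\dot r=0$. Let $E_j'$ be the vertical vector in the direction $w_j$. With the notation $[w]=w\zeta^*+\zeta w^*$, differentiation gives
$$d\tau(E_j)=r^2\,[\,w_j-ip\,w_j^*u\,],\qquad d\tau(E_j')=r\,[\,\delta_{1j}\,p+iw_j\,].$$
It follows that
$$d\tau(E_j)=-ik_jr\,d\tau(E_j').\tag{10}$$
This is immediate for $j=1$ and for $j>4$. For $w_j=u\epsilon$, use $w_j^*u=-\epsilon$ and $[\zeta\epsilon]=0$; the latter says $[ip\epsilon]=[u\epsilon]$.

**Polarized sections.** By (10), the vectors $E_j+ik_jrE_j'$ span $T^{0,1}$. If $\vartheta$ is the canonical one-form, then $i\vartheta$ and $dr$ both take the value $ir\delta_{1j}$ on these vectors.

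The prequantum bundle has a unit section $\mathbf s$ with $\nabla\mathbf s=2\pi i\,\vartheta\otimes\mathbf s$. Thus $e^{-2\pi r}\mathbf s$ is parallel along $T^{0,1}$, and the polarized half-form sections are
$$f\,e^{-2\pi r}\,\mathbf s\otimes\sqrt\sigma,\qquad f\text{ holomorphic}.$$
The Hamiltonian $r$ is homogeneous of degree one, so the prequantum lift of its flow $\Phi_t$ fixes $\mathbf s$. The flow also fixes $r$, and it multiplies $\sqrt\sigma$ by $e^{-i(2n+1)t}$. Hence it acts on $f$ by $U_t$.

**The pairings.** Let $\eta_j,\eta_j'$ be the coframe dual to $E_j,E_j'$. Up to sign, the Liouville form is $\Omega=\bigwedge_j(\eta_j\wedge\eta_j')$, and the pulled-back volume form of $M$ is $dx=\bigwedge_j\eta_j$. By (10),
$$\sigma=h\bigwedge_j(\eta_j'-ik_jr\,\eta_j)$$
for some $h\neq0$. Therefore
$$\left|\frac{dx\wedge\bar\sigma}{\Omega}\right|=|h|,\qquad\left|\frac{\sigma\wedge\bar\sigma}{\Omega}\right|=|h|^2\prod_j(2k_jr)=2^{4n+3}r^{4n}|h|^2 .$$

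The first identity shows that $|h|$ is $Sp(n+1)$-invariant and homogeneous of degree $(4n+2)-4n=2$ in $\xi$. So $|h|=\beta^2r^2$ for a constant $\beta>0$. The half-form pairings are the square roots of the two displayed quantities, namely $\beta r$ and $2^{2n+3/2}\beta^2r^{2n+2}$. Together with the factor $e^{-2\pi r}$ in the polarized sections, these give (2) and (1), with $\alpha=2^{2n+3/2}\beta^2$. Part (b) of the theorem now yields the following.

**Corollary.** For the half-form pairing, $\|T|_{\mathcal P_l}\|\to1$ as $l\to\infty$, for every $n$ and every normalization of $\sigma$.

**Comparison with the constant in [F].** Proposition 3.8 of [F] has the same dependence on $l$ as (4), but states the limit $\sqrt2/\pi$. The difference has two sources.

1. The simplified expression in Proposition 3.5 of [F] is twice the expression before it, as one sees at $l=0$. Correcting this changes the limit to $2/\pi$.
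2. Our relation between $\alpha$ and $\beta$ says that $|\boldsymbol a_{\mathbb H}|=2^{n+3}|\boldsymbol b_{\mathbb H}|^2$, which the values listed in Proposition 2.5 of [F] do not satisfy. In particular, the power of $\pi$ comes from a factor $2\pi^2$ in equation (2.9) there, which should be absent for a Riemannian submersion.

Neither point affects the isomorphism or the intertwining property.

## References

Statement and equation numbers for [F] refer to the arXiv version.

[BF] K. Baba and K. Furutani, *Calabi–Yau structure and Bargmann type transformation on the Cayley projective plane*, arXiv:2101.07505.

[F] K. Furutani, *Quantization of the geodesic flow on quaternion projective spaces*, Ann. Global Anal. Geom. **22** (2002), 1–27; arXiv:math/0307266.

[FY] K. Furutani and S. Yoshizawa, *A Kähler structure on the punctured cotangent bundle of complex and quaternion projective spaces and its application to geometric quantization II*, Japan. J. Math. **21** (1995), 355–392.

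[G] S. Gindikin, *Horospherical Cauchy–Radon transform on compact symmetric spaces*, arXiv:math/0501022.

[HPV] J. Hilgert, A. Pasquale and E. B. Vinberg, *The dual horospherical Radon transform for polynomials*, arXiv:math/0109113.

[R] J. H. Rawnsley, *A nonunitary pairing of polarizations for the Kepler problem*, Trans. Amer. Math. Soc. **250** (1979), 167–180.
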